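\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Zb}{\mathbb Z}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Qb}{\mathbf Q}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Vc}{\mathcal V}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Intermittency thresholds for the parabolic Anderson model with moving catalysts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the parabolic Anderson equation on $\Zb^d$ driven by a Poisson field of independent random walks, in the regime where the annealed Lyapunov exponents are finite. G\"artner, den Hollander and Maillard conjectured that these exponents are distinct for every diffusion constant $\kappa$ when $d=3$, and that they merge one after the other, at finite values $\kappa_2<\kappa_3<\cdots$, when $d\geq4$. We prove the conjecture for $d=3$ and for all $d\geq 5$. We disprove it for $d=4$, where the exponents never merge. The proofs express each moment through a population of independent clusters with Poisson immigration, conditioned on the event that no cluster has failed.

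\smallskip
\noindent{\footnotesize{\bfseries Keywords}: Parabolic Anderson model; Intermittency; Lyapunov exponents; Catalytic medium; Correlation inequalities}

\noindent{\footnotesize{\bfseries AMS MSC 2020}: 60K37; 60H25; 82C44.}
\end{abstract}

\section{Introduction}

The parabolic Anderson model with moving catalysts describes a reactant $\mathsf R$ that multiplies on contact with a catalyst $\mathsf C$,
\[
\mathsf C+\mathsf R\xrightarrow{\ \gamma\ }\mathsf C+2\,\mathsf R\,.
\]
The catalysts are independent random walks on $\Zb^d$ with generator $\rho\Delta$, where $\Delta f(x)=\sum_{|y-x|=1}(f(y)-f(x))$. They start from a Poisson field of intensity $\nu$, and $\xi(x,t)$ is their number at site $x$ and time $t$. Given $\xi$, the mean density of reactant solves
\begin{equation}\label{eq:pam}
\partial_tu=\kappa\Delta u+\gamma\,\xi\,u\,,\qquad u(\cdot,0)=1\,.
\end{equation}
We fix $\gamma,\rho,\nu>0$ and let the diffusion constant $\kappa\geq0$ vary. The annealed Lyapunov exponents are
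\begin{equation}\label{eq:lyap}
\lambda_p(\kappa)=\lim_{t\to\infty}\frac1{pt}\log\Eb\big[u(0,t)^p\big]\,,\qquad p=1,2,\ldots
\end{equation}
The model is \emph{$p$-intermittent} if $\lambda_p>\lambda_{p-1}$, which signals that the $p$-th moment is carried by rare high peaks of $u$.

The underlying particle system was studied by Kesten and Sidoravicius \cite{KS}. G\"artner and den Hollander \cite{GH} showed that the limit \eqref{eq:lyap} exists and is finite when $d\geq3$ and $p\gamma/\rho$ is below an explicit constant, and that the moment grows faster than exponentially otherwise. In the first regime they proved intermittency for small $\kappa$. They also computed the term of order $1/\kappa$ in $\lambda_p(\kappa)$ as $\kappa\to\infty$. It depends on $p$ when $d=3$, which gives intermittency for large $\kappa$, but not when $d\geq4$. This led to the following conjectures, for the values of $p$ with $\lambda_p<\infty$; see \cite{GH} and the survey \cite{GHM}.
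\begin{itemize}[nosep,leftmargin=3em]
\item[(C1)] If $d=3$, the model is $p$-intermittent for all $\kappa\geq0$.
\item[(C2)] If $d\geq4$, there are finite numbers $0<\kappa_2<\kappa_3<\cdots$ such that the model is $p$-intermittent if and only if $\kappa<\kappa_p$.
\end{itemize}
Thresholds of this kind have been obtained when $\xi$ is white in time \cite{CM,GrH}, and studied for finitely many catalysts \cite{CGM}. In those cases $p\lambda_p$ is the top of the spectrum of a Schr\"odinger operator with finitely many particles. For the Poisson field, to our knowledge, intermediate values of $\kappa$ have not been treated in $d=3$, and the equality $\lambda_2=\lambda_1<\infty$ has not been proved for any choice of the parameters.

This paper settles both conjectures. In every dimension $d\geq 3$, the model is $p$-intermittent exactly on an interval $[0,\kappa_p)$ (Theorem \ref{thm:threshold}). For $d=3$ and $d=4$ we find $\kappa_p=\infty$ (Theorem \ref{thm:low}). For $d\geq5$ the $\kappa_p$ are finite (Theorem \ref{thm:high}) and strictly increasing (Theorem \ref{thm:strict}). Thus (C1) is true, and (C2) is true if and only if $d\geq5$.

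Our approach resembles the way Hingant and Yvinec \cite{HY} treat the stochastic Becker-D\"oring model. They follow independent clusters born at Poisson times and condition on the event that none of them has caused an exit. They then compare the conditioned population with one that starts empty, the error being due only to the clusters present initially. We work with a different notion of cluster, namely a list of contacts between one catalyst and the reactant. The moments of $u$ grow at most exponentially when this population is sub-critical, and the mean lifetime of a cluster is then finite exactly when $d\geq5$. In contrast with \cite{HY}, the conditioning couples the clusters, so the conditioned law has no product form. A correlation inequality takes its place.

Several ideas are borrowed. For the Brownian polaron, a representation by a tilted Poisson process of intervals is due to Mukherjee and Varadhan \cite{MV}, its queueing interpretation is used in \cite{BP}, and an FKG inequality for it appears in \cite{BMSV}. Sub-diffusivity of self-attracting Brownian paths is derived from Gaussian correlation inequalities in \cite{BSS}. On the lattice we use instead Ginibre's inequality \cite{Gin} in Fourier variables, as is done for height functions in \cite{EL}. The self-improvement of moment bounds in Lemma \ref{lem:open} has a counterpart for directed polymers in an i.i.d.\ environment \cite{Junk}. For traps ($\gamma<0$) in $d\geq6$, the summable memory of the annealed path measure is exploited in \cite{ADS}.

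\smallskip
\noindent\textbf{Outline}: Sec.~\ref{sec:model} gives the cluster description and Sec.~\ref{sec:corr} the correlation inequality. Sec.~\ref{sec:long} contains a finite-time criterion for intermittency and the definition of $\kappa_p$. Dimensions three and four are treated in Sec.~\ref{sec:low}. For $d\geq5$, the thresholds are shown to be finite in Sec.~\ref{sec:high} and distinct in Sec.~\ref{sec:strict}.

\smallskip
\noindent\textbf{Notation}: We write $\mu[F]$ for the integral of $F$ under a measure $\mu$, and $\mu[F;E]=\mu[F\ind_E]$. The symbols $\Pb,\Eb$ refer to the catalysts and to auxiliary processes. The norm $|\cdot|$ is Euclidean. Constants $c,C\in(0,\infty)$ may change from line to line and may depend on the parameters, but not on times or starting points.

\section{The model}\label{sec:model}

Changing the unit of time, we take $\rho=1$. The heat kernel of $\Delta$ is
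\begin{equation}\label{eq:fourier}
h_t(x)=\int_{[-\pi,\pi]^d}e^{-t\varphi(\theta)+\mathrm i\theta\cdot x}\frac{d\theta}{(2\pi)^d}\,,\qquad \varphi(\theta)=2\sum_{l=1}^d(1-\cos\theta^l)\,.
\end{equation}
Recall that $h_t(x)\leq h_t(0)$, that $h_t(0)$ decreases and is of order $(1+t)^{-d/2}$, and that $h_t(x)\geq ct^{-d/2}$ for $t\geq1$ and $|x|\leq2\sqrt t$. We set
\[
g_t(x)=\frac{h_t(x)}{h_t(0)}\in[0,1]\,,\qquad G_0=\int_0^\infty h_t(0)\,dt\,,\qquad G_1=\int_0^\infty t\,h_t(0)\,dt\,.
\]
Thus $g_0=\ind_{\{0\}}$, and $g_t\to1$ pointwise as $t\to\infty$. The constant $G_1$ is finite if and only if $d\geq5$. By \cite{GH}, the limit \eqref{eq:lyap} exists and is finite under the hypothesis
\begin{equation}\label{hyp}\tag{H$_p$}
d\geq3\qquad\text{and}\qquad p\gamma G_0<1\,.
\end{equation}
By H\"older's inequality, $p\mapsto p\lambda_p$, extended by $0$ at $p=0$, is convex. Hence $\lambda_p$ is non-decreasing in $p$ and, for $p\geq2$,
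\begin{equation}\label{eq:equiv}
\lambda_p>\lambda_{p-1}\iff\lambda_p>\lambda_1\,.
\end{equation}

Let $X=(X^1,\ldots,X^p)$ be independent walks with generator $\kappa\Delta$ started at $0$, with law $P_\kappa$, expectation $E_\kappa$ and natural filtration $(\Fc_t)$. The solution of \eqref{eq:pam} is the one given by the Feynman-Kac formula. Since $\xi$ is reversible, $u(0,t)$ has the law of $E_\kappa\exp(\gamma\int_0^t\xi(X^1_s,s)\,ds)$.

A \emph{cluster} of size $n\geq2$ is a list $\mathfrak c=((s_1,i_1),\ldots,(s_n,i_n))$ of times $0\leq s_1<\cdots<s_n$ and labels $i_k\in\{1,\ldots,p\}$. It is \emph{alive} during $[s_1,s_n]$, and we write $\mathfrak c\subset[s,t]$ if $[s_1,s_n]\subset[s,t]$. It is \emph{pure} if its labels are all equal, and \emph{mixed} otherwise. Define a measure on clusters and a weight by
\[
m(d\mathfrak c)=\nu\gamma^n\prod_{k=1}^{n-1}h_{s_{k+1}-s_k}(0)\,ds_1\cdots ds_n\,,\qquad
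g_{\mathfrak c}=\prod_{k=1}^{n-1}g_{s_{k+1}-s_k}\big(X^{i_{k+1}}_{s_{k+1}}-X^{i_k}_{s_k}\big)\,.
\]
Fix $X$, and let $Y$ under $\Eb_y$ be a catalyst started at $y$. The exponential formula for Poisson fields, followed by a time-ordered expansion of the inner exponential, gives
\begin{align}
\log\Eb\exp\Big(\gamma\sum_{i=1}^p\int_0^t\xi(X^i_s,s)\,ds\Big)
&=\nu\sum_{y\in\Zb^d}\Eb_y\Big[\exp\Big(\gamma\sum_{i=1}^p\int_0^t\ind_{\{Y_s=X^i_s\}}ds\Big)-1\Big]\notag\\
&=p\nu\gamma t+\int_{\mathfrak c\subset[0,t]}g_{\mathfrak c}\,m(d\mathfrak c)\,.\label{eq:expansion}
\end{align}

Let $\omega$ be a Poisson process of clusters with intensity $m$, and $\omega_t=\{\mathfrak c\in\omega:\mathfrak c\subset[0,t]\}$. Under \eqref{hyp}, clusters are born at a finite rate $J_p$ and then grow independently of each other, to a geometric size. The mean number alive at time $s$ increases to $N_p$ as $s\to\infty$, where
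\[
J_p=\frac{\nu(p\gamma)^2G_0}{1-p\gamma G_0}\,,\qquad N_p=\frac{\nu(p\gamma)^2G_1}{(1-p\gamma G_0)^2}\,.
\]
Given $X$ and $\omega$, let each cluster \emph{fail} independently with probability $1-g_{\mathfrak c}$. We have
\begin{equation}\label{eq:nofail}
\Eb\prod_{\mathfrak c\in\omega_t}g_{\mathfrak c}=\exp\int_{\mathfrak c\subset[0,t]}(g_{\mathfrak c}-1)\,m(d\mathfrak c)\,.
\end{equation}
So $\Eb[u(0,t)^p]$ is, up to an explicit factor, the probability that no cluster of $\omega_t$ fails. This is the \emph{cluster description} of the moments.

For $0\leq s\leq t\leq\infty$, let $W^i(s,t)$ be the integral of $g_{\mathfrak c}\,m(d\mathfrak c)$ over the pure clusters $\mathfrak c\subset[s,t]$ with label $i$. Let $A(s,t)$ be the same integral over the mixed clusters. For $t<\infty$, let $\mu_t$ be the probability measure with density proportional to $\exp\sum_iW^i(0,t)$ with respect to $P_\kappa$. Under $\mu_t$ the walks are independent, and each is conditioned on the absence of failure among its own pure clusters. We use the same symbol for any number of walks, and drop the label when there is only one. By \eqref{eq:expansion},
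\[
R_p(t):=\frac{\Eb[u(0,t)^p]}{\Eb[u(0,t)]^p}=\mu_t\big[e^{A(0,t)}\big]\,,\qquad\text{and}\qquad \lim_{t\to\infty}\frac1t\log R_p(t)=p(\lambda_p-\lambda_1)\,.
\]
We shall also need the pinned ratio
\[
a_p(t)=\mu_t\big[e^{A(0,t)};\,X^1_t=\cdots=X^p_t\big]\,.
\]

\section{A correlation inequality}\label{sec:corr}

A \emph{linear form} is a finite sum $L=\sum_kn_kX^{i_k}_{t_k}$ with $n_k\in\Zb$. A \emph{monomial} is a finite, possibly empty, product of variables $g_v(L)$ with $v\geq0$. Let $\Cc$ be the set of mixtures $\int f_z\,\pi(dz)$, where $(f_z)$ is a measurable family of monomials and $\pi$ is a finite positive measure. The elements of $\Cc$ are bounded, and $\Cc$ is stable under sums, products and exponentiation. It contains $W^i(s,t)$ and $A(s,t)$ for $t<\infty$, as well as $\ind_{\{L=0\}}$. For $H\in\Cc$ we put
\[
\av F_H=\frac{E_\kappa[Fe^H]}{E_\kappa[e^H]}\,.
\]

\begin{proposition}\label{prop:corr}
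Let $F,F',H,H'\in\Cc$ and let $L$ be a linear form. Then
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\av{FF'}_H\geq\av F_H\av{F'}_H$;
\item $\av F_{H+H'}\geq\av F_H$ and $\av{|L|^2}_{H+H'}\leq\av{|L|^2}_H$;
\item $\av F_H$ is a non-increasing function of $\kappa$.
\end{enumerate}
\end{proposition}

We use two classical results. The first is Ginibre's inequality \cite{Gin}. On a torus, take a probability density proportional to $\exp\sum_n\beta_n\cos(n\cdot\theta)$, where the sum is over finitely many integer vectors and $\beta_n\geq0$. Then $\cos(n\cdot\theta)$ and $\cos(n'\cdot\theta)$ have non-negative covariance for all integer vectors $n,n'$. The second is the FKG inequality \cite{FKG}. If a probability $\varpi$ on the subsets of a finite set satisfies $\varpi(S\cup S')\varpi(S\cap S')\geq\varpi(S)\varpi(S')$, then increasing functions have non-negative covariance under $\varpi$. We begin with monomials.

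\begin{lemma}\label{lem:mono}
For monomials $w,f,f'$ and $0\leq\kappa\leq\kappa'$,
\[
E_\kappa[wff']\,E_\kappa[w]\geq E_\kappa[wf]\,E_\kappa[wf']\qquad\text{and}\qquad\frac{E_\kappa[wf]}{E_\kappa[w]}\geq\frac{E_{\kappa'}[wf]}{E_{\kappa'}[w]}\,.
\]
\end{lemma}

\begin{proof}
Fix linear forms $L_1,\ldots,L_l$ and let $\Phi(\kappa,v_1,\ldots,v_l)=E_\kappa\prod_jh_{v_j}(L_j)$. For $\theta_1,\ldots,\theta_l\in[-\pi,\pi]^d$, write $\sum_j\theta_j\cdot L_j=\sum_i\int_0^\infty k_i(s)\cdot dX^i_s$. Here each $k_i$ is a compactly supported step function, whose values are integer combinations of the $\theta_j$. By \eqref{eq:fourier} and the independence of increments,
\[
\Phi=\int\exp\Big(-\sum_{j=1}^lv_j\varphi(\theta_j)-\kappa\sum_{i=1}^p\int_0^\infty\varphi(k_i(s))\,ds\Big)\prod_{j=1}^l\frac{d\theta_j}{(2\pi)^d}>0\,.
\]
After normalisation the integrand is a density of Ginibre's type. A second derivative of $\log\Phi$ is the covariance, under this density, of two non-negative combinations of cosines. It is therefore non-negative. Consequently
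\[
\Phi(y\vee y')\,\Phi(y\wedge y')\geq\Phi(y)\,\Phi(y')\,,\qquad y,y'\in[0,\infty)^{l+1}\,,
\]
with coordinatewise maximum and minimum. Dividing $\Phi$ by $\prod_jh_{v_j}(0)$ preserves this inequality, so it holds for $E_\kappa\prod_jg_{v_j}(L_j)$. By dominated convergence we may allow $v_j=\infty$, which deletes the $j$-th factor.

For the first claim, list the factors of $wff'$. Let $y$ delete those of $f'$ and let $y'$ delete those of $f$. For the second claim, list the factors of $wf$. Let $y$ have diffusion constant $\kappa$ and delete the factors of $f$, and let $y'$ have diffusion constant $\kappa'$ and delete nothing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:corr}]
Fix $\kappa\leq\kappa'$. Write $H=\beta\int f_z\,\pi(dz)$ with $\pi$ a probability; adding a constant to $H$, we may assume $\beta>0$. Draw $z_1,z_2,\ldots$ independently from $\pi$. By the law of large numbers and Fubini's theorem, for almost every such sequence the products $\prod_{j\leq l}(1+\beta f_{z_j}/l)$ converge to $e^H$, almost surely under $P_\kappa$ and $P_{\kappa'}$. They lie in $[1,e^\beta]$. It is thus enough to prove (i) and (iii) with $e^H$ replaced by
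\[
\prod_{j\leq l}\Big(1+\frac\beta lf_{z_j}\Big)=\sum_{S\subset\{1,\ldots,l\}}\Big(\frac\beta l\Big)^{\#S}w_S\,,\qquad w_S=\prod_{j\in S}f_{z_j}\,.
\]
The average of $F$ then equals $\varpi_\kappa[\bar F_\kappa]$, where
\[
\varpi_\kappa(S)\propto(\beta/l)^{\#S}E_\kappa[w_S]\,,\qquad\bar F_\kappa(S)=E_\kappa[Fw_S]/E_\kappa[w_S]\,.
\]
By the first inequality of Lemma \ref{lem:mono} and linearity, $\varpi_\kappa$ satisfies the FKG condition, $\bar F_\kappa$ is increasing in $S$, and $\overline{(FF')}_\kappa\geq\bar F_\kappa\bar F'_\kappa$. This proves (i). By the second inequality, $\varpi_\kappa/\varpi_{\kappa'}$ is increasing in $S$ and $\bar F_\kappa\geq\bar F_{\kappa'}$. Hence $\varpi_\kappa[\bar F_\kappa]\geq\varpi_\kappa[\bar F_{\kappa'}]\geq\varpi_{\kappa'}[\bar F_{\kappa'}]$, the last step by FKG for $\varpi_{\kappa'}$. This proves (iii).

The first part of (ii) is (i) with $F'=e^{H'}$. For the second part, \eqref{eq:fourier} shows that $g_v$ is the characteristic function of a vector with i.i.d.\ symmetric coordinates. As $v\to\infty$, their variance is equivalent to $1/(2v)$ and their fourth moment is $O(v^{-2})$. So $4v(1-g_v(x))$ is at most $C|x|^2$ and tends to $|x|^2$. Apply the first part to $F=g_v(L)$ and let $v\to\infty$.
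\end{proof}

\section{Long-time behaviour of the moments}\label{sec:long}

The correlation inequality makes intermittency monotone in $\kappa$ and visible in finite time.

\begin{theorem}\label{thm:threshold}
Let $p\geq2$ and assume \eqref{hyp}. Then
\begin{equation}\label{eq:criterion}
p\,(\lambda_p-\lambda_1)=\sup_{t>0}\frac1t\log a_p(t)\,,
\end{equation}
and this quantity is non-increasing in $\kappa$. There is $\kappa_p\in(0,\infty]$ such that the model is $p$-intermittent if and only if $\kappa<\kappa_p$.
\end{theorem}

In particular, $\lambda_p=\lambda_1$ if and only if $a_p(t)\leq1$ for all $t$. The theorem rests on the first two items below. The third will be used in Sec.~\ref{sec:strict}.

\begin{lemma}\label{lem:ap}
Under the hypotheses of Theorem \ref{thm:threshold}, for all $s,t\geq0$:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $a_p(s+t)\geq a_p(s)\,a_p(t)$;
\item $h_{2\kappa t}(0)^{p-1}R_p(t)\leq a_p(t)\leq R_p(t)$;
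\item if \textup{(H$_{p+1}$)} holds, then $a_p(t)^2\leq a_{p-1}(t)\,a_{p+1}(t)$ and $a_2(t)^2R_2(t)\leq a_3(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $F=e^{A(0,s)}\ind_{\{X^1_s=\cdots=X^p_s\}}$. Let $F'$ be the same functional, with horizon $t$, of the walks $X^i_{s+\cdot}-X^i_s$. Both belong to $\Cc$. The functional $A$ is invariant under a common translation of the walks, and $A(0,s)+A(s,s+t)\leq A(0,s+t)$. Hence $a_p(s+t)\geq\mu_{s+t}[FF']$. By Proposition \ref{prop:corr}(ii), this is at least $\av{FF'}_H$ with $H=\sum_i(W^i(0,s)+W^i(s,s+t))$. Under $\av\cdot_H$ the increments before and after time $s$ are independent, so $\av{FF'}_H=a_p(s)a_p(t)$.

(ii) The upper bound is clear. By Proposition \ref{prop:corr}(i), $a_p(t)\geq R_p(t)\prod_{i\geq2}\mu_t\{X^i_t=X^1_t\}$. By Proposition \ref{prop:corr}(ii), each factor is at least $P_\kappa\{X^i_t=X^1_t\}=h_{2\kappa t}(0)$.

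(iii) By \eqref{eq:expansion}, $a_p(t)=\sum_{x\in\Zb^d}\Eb[\zeta(x)^p]$, where
\[
\zeta(x)=E_\kappa\Big[\exp\Big(\gamma\int_0^t\xi(X^1_s,s)\,ds\Big);\,X^1_t=x\Big]\Big/\Eb[u(0,t)]\,.
\]
The first inequality is then Cauchy-Schwarz. For three walks, $A\geq A^{12}+A^{13}+A^{23}$, where $A^{ij}$ counts the clusters whose set of labels is $\{i,j\}$. Apply Proposition \ref{prop:corr}(i) to the three factors $e^{A^{12}}\ind_{\{X^1_t=X^2_t\}}$, $e^{A^{13}}\ind_{\{X^1_t=X^3_t\}}$ and $e^{A^{23}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
By Lemma \ref{lem:ap}(ii), $t^{-1}\log a_p(t)\to p(\lambda_p-\lambda_1)$. Since $a_p(nt)\geq a_p(t)^n$, this limit is the supremum, which is \eqref{eq:criterion}. Each $a_p(t)$ is non-increasing in $\kappa$ by Proposition \ref{prop:corr}(iii). It is also continuous in $\kappa\in[0,\infty)$, because the restriction of $P_\kappa$ to $\Fc_t$ is continuous in total variation. At $\kappa=0$ the walks do not move, so $a_p(t)>1$ for $t>0$. Therefore the set of $\kappa$ such that $a_p(t)>1$ for some $t$ is an interval $[0,\kappa_p)$ with $\kappa_p>0$. We conclude by \eqref{eq:equiv}.
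\end{proof}

\section{Intermittency in dimensions three and four}\label{sec:low}

\begin{theorem}\label{thm:low}
Let $d\in\{3,4\}$, let $p\geq2$ and assume \eqref{hyp}. Then $\lambda_p(\kappa)>\lambda_{p-1}(\kappa)$ for every $\kappa\geq0$.
\end{theorem}

By the previous section, it is enough to show that $R_2(t)$ grows faster than any power of $t$. In $d=3$, a comparison with free walks does this. In $d=4$ that comparison gives only a power, which is small when $\kappa$ is large. The missing ingredient is that each walk is slowed down by its own pure clusters.

\begin{lemma}\label{lem:sub}
Let $d=4$, $\gamma G_0<1$ and $\kappa>0$. For a single walk, put $\sigma^2(t)=\mu_t[|X_t|^2]$. Then $\sigma^2(t)/t\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:corr}(ii), removing clusters increases the second moment. Removing all of them gives $\sigma^2(t)\leq8\kappa t$. Removing those alive at time $s$ makes the increments before and after $s$ independent and centred, so $\sigma^2(s+t)\leq\sigma^2(s)+\sigma^2(t)$. Hence $D_t=\sigma^2(t)/(8t)$ converges to $D=\inf_tD_t$. Suppose that $D>0$.

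Fix $T>0$, let $t=nT$ with $n>3$, and put
\[
H=\sum_{k=0}^{n-1}W(kT,(k+1)T)\,,\qquad H'=\nu\gamma^2\int_0^{t/3}dr\int_{2t/3}^tds\;h_{s-r}(X_s-X_r)\,.
\]
The term $H'$ comes from clusters of size two that are not counted in $H$. Thus $W(0,t)-H-H'\in\Cc$, and
\begin{equation}\label{eq:rg}
8D\leq\frac{\sigma^2(t)}t\leq\frac{\av{t^{-1}|X_t|^2e^{H'}}_H}{\av{e^{H'}}_H}\,.
\end{equation}
Under $\av\cdot_H$, the path on $[0,t]$ is a concatenation of $n$ independent pieces of law $\mu_T$. The displacement of a piece is centred with covariance $2TD_T\,\mathrm{Id}$, by lattice symmetry, and its supremum has all moments. Let $n\to\infty$. By Donsker's theorem, $(X_{ts}/\sqrt t)_{s\leq1}$ converges in law to $\sqrt{D_T}\,B$, where $B$ is a Brownian motion with covariance $2s\,\mathrm{Id}$. Moreover $|X_t|^2/t$ is uniformly integrable.

Let $\bar h_v(y)=(4\pi v)^{-2}e^{-|y|^2/(4v)}$. Since $d=4$, the local limit theorem gives $t^2h_{tv}(x)-\bar h_v(x/\sqrt t)\to0$, uniformly in $x\in\Zb^4$ and $v\in[1/3,1]$. So $H'$ stays bounded and converges, jointly with the path, to $V(D_T)$, where
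\[
V(\delta)=\nu\gamma^2\int_0^{1/3}dr\int_{2/3}^1ds\;\bar h_{s-r}\big(\sqrt\delta\,(B_s-B_r)\big)\,.
\]
Passing to the limit in \eqref{eq:rg} gives $8D\,\Eb[e^{V(D_T)}]\leq D_T\,\Eb[|B_1|^2e^{V(D_T)}]$. Let $T\to\infty$ and divide by $D$. We obtain
\begin{equation}\label{eq:absurd}
\Eb\big[(|B_1|^2-8)\,e^{V(D)}\big]\geq0\,.
\end{equation}

Now expand the exponential, recalling that $\Eb|B_1|^2=8$. The term of order $k$ is a positive mixture of quantities
\[
\Eb\Big[(|B_1|^2-8)\exp\Big(-\sum_{j=1}^k\alpha_j|B_{s_j}-B_{r_j}|^2\Big)\Big]\,,\qquad\alpha_j=\frac D{4(s_j-r_j)}>0\,.
\]
Tilting a centred Gaussian vector by the exponential of a non-positive quadratic form decreases its covariance matrix. So these quantities are non-positive. For $k=1$ they are negative, since $B_1$ is the sum of $B_{s_1}-B_{r_1}$ and an independent centred variable. This contradicts \eqref{eq:absurd}.
\end{proof}

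\begin{proof}[Proof of Theorem \ref{thm:low}]
We may take $\kappa>0$. By \eqref{eq:equiv} it suffices to prove $\lambda_2>\lambda_1$. By \eqref{eq:criterion} and Lemma \ref{lem:ap}(ii), this follows if $\log R_2(t)/\log t\to\infty$. Keeping only the mixed clusters of size two, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\log R_2(t)\geq\nu\gamma^2\int_0^t\!\!\int_0^t\mu_t\big[h_{|s-r|}(X^1_s-X^2_r)\big]\,dr\,ds\,.
\end{equation}

Let $d=3$. By Proposition \ref{prop:corr}(ii), the integrand is at least its value under $P_\kappa$, which is $h_{|s-r|+\kappa(s+r)}(0)\geq h_{(1+2\kappa)t}(0)$. Hence $\log R_2(t)\geq c\sqrt t$ for $t\geq1$.

Let $d=4$ and $\eps\in(0,1/4)$. By Lemma \ref{lem:sub} there is $s_0\geq1/\eps$ such that $\sigma^2(r)\leq\eps r$ for $r\geq s_0/2$. By Proposition \ref{prop:corr}(ii), $\mu_t[|X_r|^2]\leq\sigma^2(r)$ for $r\leq t$. So, for $s\in[s_0,t]$ and $r\in[s/2,(1-\eps)s]$,
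\[
\mu_t\big[|X^1_s-X^2_r|^2\big]\leq2\eps s\leq2(s-r)\,,\qquad s-r\geq1\,.
\]
With probability at least $1/2$ we then have $|X^1_s-X^2_r|\leq2\sqrt{s-r}$. Thus the integrand in \eqref{eq:jensen} is at least $c(s-r)^{-2}$, with $c$ independent of $\eps$. It follows that
\[
\log R_2(t)\geq c\,\nu\gamma^2\,(\eps^{-1}-2)\log(t/s_0)\,,\qquad t\geq s_0\,.
\]
Since $\eps$ is arbitrary, the theorem is proved.
\end{proof}

\section{Estimates on the mixed clusters for $d\geq5$}\label{sec:high}

From now on $d\geq5$ and $\kappa>0$, and \eqref{hyp} is in force.

\begin{theorem}\label{thm:high}
Let $d\geq5$, let $p\geq2$ and assume \eqref{hyp}. For $\kappa$ large enough, $\sup_tR_p(t)<\infty$. In particular $\kappa_p<\infty$.
\end{theorem}

The point is that $N_p$ is now finite. Bounding by $1$ the weights of the clusters alive at time $s$, we get for $r\leq s\leq t$
\begin{equation}\label{eq:split}
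\begin{gathered}
0\leq W(r,t)-W(r,s)-W(s,t)\leq N_1\,,\\
A(r,s)+A(s,t)\leq A(r,t)\leq A(r,s)+A(s,t)+N_p\,,\qquad A(s,s+1)\leq J_p\,.
\end{gathered}
\end{equation}
So the population can be restarted from the empty state at a bounded cost. We abbreviate $A=A(0,\infty)$ and introduce three constants, none of which depends on $\kappa$:
\[
C_0=e^{4pN_1}\,,\qquad C_1=\frac{\nu\gamma^2}{(1-p\gamma G_0)^2}\,,\qquad b=J_p+2N_p\,.
\]
Two measures are \emph{within a factor $K$} if each is at most $K$ times the other.

\begin{lemma}\label{lem:restart}
There are a law $\mu$ for one walk and a sequence $t_k\to\infty$ such that $\mu_{t_k}(E)\to\mu(E)$ for all $T$ and all $E\in\Fc_T$. For $x\in(\Zb^d)^p$, let $\Qb_x$ be the law of $p$ independent walks of law $\mu$, translated so that $X_0=x$. Then:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item on $\Fc_T$, the measures $\Qb_0$ and $\mu_T$ are within a factor $C_0$;
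\item if $\tau$ is an integer-valued stopping time, then under $\Qb_x$, on $\{\tau<\infty\}$, the conditional law of $X_{\tau+\cdot}$ given $\Fc_\tau$ is within a factor $C_0$ of $\Qb_{X_\tau}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider one walk, and let $*_s$ denote independent concatenation at time $s$. By \eqref{eq:split}, $\mu_t$ and $\mu_s*_s\mu_{t-s}$ are within a factor $e^{N_1}$. In particular, for $t\geq T$, the density of $\mu_t$ with respect to $\mu_T$ on $\Fc_T$ lies in $[e^{-N_1},e^{N_1}]$. Weak compactness in $L^2$, a diagonal argument and Kolmogorov's extension theorem produce $\mu$, with the same density bounds. This gives (i).

For $t\geq s+T$, compare successively $\mu_t$, $\mu_s*_s\mu_{t-s}$, $\mu_s*_s\mu_T$ and $\mu*_s\mu$ on $\Fc_{s+T}$. The factors are $e^{N_1}$, $e^{N_1}$ and $e^{2N_1}$. So $\mu$ and $\mu*_s\mu$ are within a factor $e^{4N_1}$ on every $\Fc_{s+T}$, hence on the whole $\sigma$-field. Taking products gives (ii) for deterministic times. The general case follows by summing over the values of $\tau$.
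\end{proof}

Next we use the times at which no pure cluster is alive. Let $\omega$ be the unconditioned population for $p=1$. Its \emph{idle time} $I(s)$ is the Lebesgue measure of the set of times in $[0,s]$ at which no cluster is alive. For $i\neq j$, put
\[
\Gamma^{ij}(T)=\int_T^\infty ds\int_0^sdr\;h_{s-r}(X^i_s-X^j_r)\,,\qquad\psi(v)=\int_v^\infty h_s(0)\,ds\,.
\]
A mixed cluster has two consecutive points with different labels. Bound all the other factors of $g_{\mathfrak c}$ by $1$. Summing over the points before this pair, and over those after it, gives two geometric series of ratio $p\gamma G_0$. Hence
\begin{equation}\label{eq:pairs}
A(T,\infty)\leq C_1\sum_{i\neq j}\Gamma^{ij}(T)\,.
\end{equation}

\begin{lemma}\label{lem:disp}
The following hold, uniformly in $x$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\Qb_x[\Gamma^{ij}(T)]\leq\int_T^\infty\Eb[\psi(\kappa I(s))]\,ds\leq e^{N_1}G_1/\kappa$.
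\item $\Qb_x[\Gamma^{ij}(0)]\to0$ as $|x^i-x^j|\to\infty$.
\item Fix $K$, and let $\Vc$ be the set of integers $k\geq1$ such that $\min_{i\neq j}|X^i_k-X^j_k|\leq K$. Then $\Qb_x[\#\Vc]\leq C$ and $\Qb_x\{\Vc\cap[n,\infty)\neq\emptyset\}\leq Cn^{-6/7}$ for $n\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of living clusters is an $M/G/\infty$ queue started empty. Its idle periods are exponential with rate $J_1$, and they alternate with independent, identically distributed busy periods. The probability of being idle tends to $e^{-N_1}$, so a busy period has mean $(e^{N_1}-1)/J_1$. Measured in idle time, busy periods occur at the points of a Poisson process of rate $J_1$. Therefore, for measurable $\phi\geq0$,
\begin{equation}\label{eq:idle}
\Eb\int_0^\infty\phi(I(s))\,ds=e^{N_1}\int_0^\infty\phi(v)\,dv\,.
\end{equation}

By \eqref{eq:nofail}, the one-walk measure $\mu_t$ is a marginal of the joint law proportional to $\prod_{\mathfrak c\in\omega_t}g_{\mathfrak c}\,P_\kappa(dX)\,\Pb(d\omega_t)$. This law has two useful properties.
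\begin{itemize}[nosep]
\item Given $\omega_t$, the product involves only jumps made while a cluster of $\omega_t$ is alive. So $X_s$ is the sum of a free walk, run for the idle time of $\omega_t$ in $[0,s]$, and an independent variable.
\item The marginal of $\omega_t$ has a density with respect to $\Pb$ that decreases when clusters are added. Bounded increasing functions of a Poisson process are positively correlated (Harris' inequality, \cite[Thm 20.4]{LP}), and $\omega_t\subset\omega$. So the mean of a bounded increasing function of the conditioned population is at most its mean for $\omega$ under $\Pb$.
\end{itemize}
Idle times decrease when clusters are added. Hence $\mu_t[h_v(X_s-y)]\leq\Eb[h_{v+\kappa I(s)}(0)]$ for all $y$, and the same holds for $\mu$. Conditioning on $X^j$, we get
\[
\Qb_x\big[h_{s-r}(X^i_s-X^j_r)\big]\leq\Eb\big[h_{s-r+\kappa I(s)}(0)\big]\,.
\]
Integration, \eqref{eq:idle} and $\int_0^\infty\psi=G_1$ give (i). For fixed $r,s$, the left-hand side depends only on $x^i-x^j$ and tends to $0$ as $|x^i-x^j|\to\infty$. So (ii) follows by dominated convergence.

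For (iii), fix $i\neq j$ and let $I,I'$ be independent copies of the idle time. Since $d\geq5$, a free walk at time $v$ lies in a given ball of radius $K$ with probability at most $C(1+v)^{-5/2}$. The two properties above give $\Qb_x\{|X^i_k-X^j_k|\leq K\}\leq C\,\Eb[(1+I(k))^{-5/2}]$. This is summable in $k$ by \eqref{eq:idle}. Apply the same argument to both populations, with a conditional union bound over a finite range of $k$, and then let the range increase. We get
\[
\Qb_x\big\{\exists k\geq n:|X^i_k-X^j_k|\leq K\big\}\leq\Eb\Big[1\wedge C\sum_{k\geq n}\big(1+I(k)+I'(k)\big)^{-5/2}\Big]\,.
\]
Let $v\geq1$. On $\{I(n)>v\}$ the sum is at most $C\int_0^\infty(1+I(s))^{-5/2}\ind_{\{I(s)>v\}}ds$, whose mean is at most $Cv^{-3/2}$ by \eqref{eq:idle}. The same holds for $I'$. Also, \eqref{eq:idle} with $\phi=\ind_{[0,v]}$ gives $\Pb\{I(n)\leq v\}\leq e^{N_1}v/n$. The right-hand side above is thus at most $Cv^{-3/2}+C(v/n)^2$. Take $v=n^{4/7}$.
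\end{proof}

The last lemma of this section is a variant of Khas'minskii's argument. For a possibly empty set $\Kc\subset(\Zb^d)^p$, let $\tau_\Kc$ be the first integer $n\geq1$ with $X_n\in\Kc$, and $\tau_\Kc=\infty$ if there is none.

\begin{lemma}\label{lem:iter}
Let $q,M>0$ and $\delta=\sup_{x\notin\Kc}\Qb_x\{A>M\}$. If $C_0\,\delta\,e^{q(M+b)}<1$, then
\[
\sup_x\Qb_x\big[e^{qA(0,\tau_\Kc)}\big]<\infty\,.
\]
\end{lemma}

\begin{proof}
Let $T_0=1$, and let $T_{k+1}$ be the first integer $n>T_k$ with $A(T_k,n)>M$. On $\{T_k<\tau_\Kc\}$ we have $X_{T_k}\notin\Kc$. So Lemma \ref{lem:restart}(ii) gives $\Qb_x\{T_k<\tau_\Kc\}\leq(C_0\delta)^k$. By \eqref{eq:split}, $A(T_k,T_{k+1})\leq M+J_p+N_p$, also when $T_{k+1}=\infty$. Hence $A(0,\tau_\Kc)\leq J_p+(k+1)(M+b)$ on $\{T_k<\tau_\Kc\leq T_{k+1}\}$, while $A(0,\tau_\Kc)\leq J_p$ on $\{\tau_\Kc=1\}$. The sum over $k$ is a convergent geometric series.
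\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
By \eqref{eq:pairs} and Lemma \ref{lem:disp}(i), $\Qb_x\{A>1\}\leq p^2C_1e^{N_1}G_1/\kappa$. For large $\kappa$, Lemma \ref{lem:iter} applies with $\Kc=\emptyset$ and $q=M=1$. It gives
\begin{equation}\label{stab}\tag{S$_p$}
\sup_{x\in(\Zb^d)^p}\Qb_x\big[e^A\big]<\infty\,.
\end{equation}
By Lemma \ref{lem:restart}(i), \eqref{stab} implies that $R_p$ is bounded, and hence that $\lambda_p=\lambda_1$.
\end{proof}

\section{Intermittency close to $\kappa_p$}\label{sec:strict}

It remains to separate the thresholds.

\begin{theorem}\label{thm:strict}
Let $d\geq5$, let $p\geq2$ and assume \textup{(H$_{p+1}$)}. Then $\kappa_p<\kappa_{p+1}$.
\end{theorem}

We show that \eqref{stab} survives a small decrease of $\kappa$, and then that it holds as soon as $\lambda_{p+1}=\lambda_1$. Note that (S$_1$) always holds, since one walk has no mixed cluster.

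\begin{lemma}\label{lem:open}
Assume \eqref{stab} at some $\kappa>0$. Then $\sup_x\Qb_x[e^{qA}]<\infty$ for some $q>1$, and \eqref{stab} holds at some $\kappa'\in(0,\kappa)$.
\end{lemma}

\begin{proof}
On $\{A>M\}$, let $n$ be the first integer with $A(0,n)>M$. By \eqref{eq:split}, $A\leq M+b+A(n,\infty)$. Lemma \ref{lem:restart}(ii) and \eqref{stab} then give a constant $C_2$, independent of $x$ and $M$, such that $\Qb_x[e^A;A>M]\leq C_2e^M\Qb_x\{A>M\}$. The function
\[
f(M)=\int_M^\infty e^v\,\Qb_x\{A>v\}\,dv\leq\Qb_x[e^A;A>M]
\]
therefore satisfies $f\leq-C_2f'$ almost everywhere, so that $f(M)\leq Ce^{-M/C_2}$. As $e^M\Qb_x\{A>M+1\}\leq f(M)$, the first claim holds for any $q\in(1,1+1/C_2)$.

Let $\kappa'\in[\kappa/2,\kappa]$, and mark with a prime the objects built from $\kappa'$. By \eqref{eq:split} and Markov's inequality,
\[
\Qb'_x\{A>M+N_p+1\}\leq\Qb'_x\{A(0,T)>M\}+\Qb'_x[A(T,\infty)]\,.
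\]
By \eqref{eq:pairs} and Lemma \ref{lem:disp}(i), the last term is at most $p^2C_1\int_T^\infty\Eb[\psi(\kappa I(s)/2)]\,ds$, which tends to $0$ as $T\to\infty$. Let $\eta$ be the total variation distance between the $p$-walk measures $\mu_T$ and $\mu'_T$ on $\Fc_T$. For fixed $T$, it tends to $0$ as $\kappa'\to\kappa$. Using Lemma \ref{lem:restart}(i) twice,
\[
\Qb'_x\{A(0,T)>M\}\leq C_0^2\,\Qb_x\{A>M\}+C_0\eta\leq Ce^{-qM}+C_0\eta\,.
\]
Choose $M$ large, then $T$ large, then $\kappa'<\kappa$ close to $\kappa$. Since $q>1$, the hypothesis of Lemma \ref{lem:iter} holds at $\kappa'$, with $\Kc=\emptyset$, exponent $1$ and level $M+N_p+1$.
\end{proof}

When all proper subsystems satisfy this stability condition, we can control the excursions during which the $p$ walks are not all together. Let
\[
\Kc=\Big\{x:\max_{i,j}|x^i-x^j|\leq K\Big\}\ \subset\ \Kc'=\Big\{x:\min_{i\neq j}|x^i-x^j|\leq K\Big\}\,,\qquad\tau=\tau_\Kc\,,\quad\tau'=\tau_{\Kc'}\,.
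\]

\begin{lemma}\label{lem:exc}
Let $p\geq2$ and assume \textup{(S$_k$)} for all $k<p$. For $K$ large enough,
\[
\sup_x\Qb_x\big[e^{A(0,\tau)}\big]<\infty\qquad\text{and}\qquad\sup_x\Qb_x\big[\tau^{3/4}e^{A(0,\tau)};\,\tau<\infty\big]<\infty\,.
\]
\end{lemma}

\begin{proof}
If $x\notin\Kc$, the labels split into two non-empty groups such that $|x^i-x^j|>K/p$ whenever $i$ and $j$ are in different groups. As in \eqref{eq:pairs},
\[
A\leq A_1+A_2+C_1\sum\Gamma^{ij}(0)\,,
\]
where $A_1,A_2$ are the functionals $A$ of the two groups and the sum is over $i,j$ in different groups. The variables $A_1,A_2$ are independent. By Lemma \ref{lem:open} they have uniformly bounded exponential moments of some order $q_0>1$. With Lemma \ref{lem:disp}(ii), this gives
\[
\limsup_{K\to\infty}\ \sup_{x\notin\Kc}\Qb_x\{A>M\}\leq Ce^{-q_0M}\,.
\]
By \eqref{eq:pairs} and Lemma \ref{lem:disp}(ii), we also have $\sup_{x\notin\Kc'}\Qb_x\{A>1\}\to0$ as $K\to\infty$. Fix $q\in(1,q_0)$, take $M$ large and then $K$ large. Lemma \ref{lem:iter} yields
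\begin{equation}\label{eq:two}
\sup_x\Qb_x\big[e^{qA(0,\tau)}\big]<\infty\,,\qquad\sup_x\Qb_x\big[e^{16A(0,\tau')}\big]<\infty\,.
\end{equation}
This proves the first claim.

Since $4/5<6/7$, Lemma \ref{lem:disp}(iii) shows that $\Qb_x[(\tau')^{4/5};\tau'<\infty]$ is bounded in $x$. By \eqref{eq:two} and H\"older's inequality with exponents $16/15$ and $16$,
\begin{equation}\label{eq:gap}
\sup_x\Qb_x\big[(\tau')^{3/4}e^{A(0,\tau')};\,\tau'<\infty\big]<\infty\,.
\end{equation}
Let $U_0=0$, and let $U_1<U_2<\cdots$ be the positive integer times at which $X\in\Kc'$. Their number has bounded mean by Lemma \ref{lem:disp}(iii). So there is $j_0$ with $\Qb_x\{U_{j_0}<\infty\}\leq1/(2C_0)$ for all $x$, and Lemma \ref{lem:restart}(ii) gives $\Qb_x\{U_j<\infty\}\leq Ce^{-cj}$. By \eqref{eq:two} and H\"older's inequality,
\begin{equation}\label{eq:before}
\sup_x\sum_{j\geq0}\Qb_x\big[e^{A(0,U_j)};\,U_j<\tau\big]<\infty\,.
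\end{equation}
When $\tau$ is finite it is one of the $U_j$. By the subadditivity of $v\mapsto v^{3/4}$ and \eqref{eq:split}, on $\{\tau<\infty\}$,
\[
\tau^{3/4}e^{A(0,\tau)}\leq e^{2N_p}\sum_{j\geq0}\ind_{\{U_j<\tau,\ U_{j+1}<\infty\}}\,e^{A(0,U_j)}\cdot(U_{j+1}-U_j)^{3/4}e^{A(U_j,U_{j+1})}\cdot e^{A(U_{j+1},\tau)}\,.
\]
Apply Lemma \ref{lem:restart}(ii) at $U_{j+1}$ and then at $U_j$. The last factor equals $1$ if $U_{j+1}=\tau$, and is controlled by \eqref{eq:two} otherwise. The middle factor is controlled by \eqref{eq:gap}, and the remaining sum by \eqref{eq:before}.
\end{proof}

\begin{lemma}\label{lem:down}
Let $p\geq2$ and assume \textup{(H$_{p+1}$)}. If $\lambda_{p+1}(\kappa)=\lambda_1(\kappa)$, then $\sum_{n\geq0}a_p(n)<\infty$ and \eqref{stab} holds at $\kappa$.
\end{lemma}

\begin{proof}
We have $\lambda_k=\lambda_1$ for $2\leq k\leq p+1$, so $a_k\leq1$ by \eqref{eq:criterion}. We argue by induction on $p$. We may thus assume (S$_k$) for all $k<p$ and, if $p\geq3$, that $\sum_na_{p-1}(n)<\infty$. Fix $K$ as in Lemma \ref{lem:exc}.

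\smallskip
\emph{Step 1: the sums $\Sigma_n=\sum_{k=0}^{n-1}a_p(k)$ satisfy $\Sigma_n\leq Cn^{2/3}$.} If $p\geq3$, Lemma \ref{lem:ap}(iii) gives $a_p^2\leq a_{p-1}$. Then $\Sigma_n\leq C\sqrt n$ by Cauchy-Schwarz. If $p=2$, then \eqref{eq:split} and Lemma \ref{lem:restart} give
\[
\Qb_0\big[e^{A(0,k+1)}-e^{A(0,k)}\big]\geq\Qb_0\big[e^{A(0,k)}A(k,k+1);\,X^1_k=X^2_k\big]\geq c\,a_2(k)\,.
\]
Summing, $R_2(n)\geq c\,\Sigma_n$. Lemma \ref{lem:ap}(iii) then yields $a_2(n)\leq C\,\Sigma_n^{-1/2}$ for $n\geq1$. As $\Sigma_n\geq a_2(0)=1$, we have $\Sigma_{n+1}\leq2\Sigma_n$. Hence $\Sigma_{n+1}^{3/2}-\Sigma_n^{3/2}\leq\frac32\Sigma_{n+1}^{1/2}a_2(n)\leq C$, which proves the claim.

\smallskip
\emph{Step 2: a renewal inequality.} Put
\[
y_n(x)=\Qb_x\big[e^{A(0,n)};\,X_n\in\Kc\big]\,,\qquad\bar y_n=\sup_{x\in\Kc}y_n(x)\,,\qquad\chi(\eps)=\sum_{n\geq0}e^{-\eps n}y_n(0)\,.
\]
Up to common translations, $\Kc$ is finite. So in one unit of time the walks pass from a common site to any prescribed element of $\Kc$, up to translation, with probability at least $c$, and likewise in the other direction. Adding one such step at each end, and using Lemma \ref{lem:restart}, we get
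\begin{equation}\label{eq:compare}
\bar y_n\leq C\,a_p(n+2)\,,\qquad a_p(n)\leq C\,y_n(0)\,.
\end{equation}
For $\eps\in(0,1)$, Step 1 and \eqref{eq:compare} give
\begin{equation}\label{eq:chi}
\chi(\eps)\leq C\eps^{-2/3}\qquad\text{and}\qquad\sum_{n\geq0}e^{-\eps n}\bar y_n\leq C\chi(\eps)\,.
\end{equation}
Consider a path with $X_0=0$ and $X_n\in\Kc$. Let $0=n_0<n_1<\cdots<n_l=n$ be the integer times up to $n$ at which it lies in $\Kc$. We use a telescoping sum and the bound $1-e^{-v}\leq v^{3/4}$. For $\eps,\eps'\in(0,1)$ they give
\[
e^{-\eps'n}(1-e^{-\eps n})\leq\eps^{3/4}\sum_{j<l}e^{-\eps n_j}\,(n_{j+1}-n_j)^{3/4}\,e^{-\eps'(n-n_{j+1})}\,.
\]
Multiply by $e^{A(0,n)}$, integrate under $\Qb_0$ and sum over $n$. On the right, sum over the values of $n_j$, $n_{j+1}-n_j$ and $n-n_{j+1}$, and cut the path at $n_j$ and $n_{j+1}$ by means of \eqref{eq:split} and Lemma \ref{lem:restart}(ii). This gives
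\[
\chi(\eps')-\chi(\eps+\eps')\leq C\eps^{3/4}\,\chi(\eps)\,\sup_x\Qb_x\big[\tau^{3/4}e^{A(0,\tau)};\tau<\infty\big]\sum_{n\geq0}e^{-\eps'n}\bar y_n\,.
\]
By Lemma \ref{lem:exc} and \eqref{eq:chi}, the right-hand side is at most $C\eps^{1/12}\chi(\eps')$, with $C$ independent of $\eps$ and $\eps'$. Fix $\eps$ so that $C\eps^{1/12}\leq1/2$. Then $\chi(\eps')\leq2\chi(\eps)$ for all $\eps'\in(0,1)$. Letting $\eps'\to0$ and using \eqref{eq:compare}, we conclude that $\sum_na_p(n)$ and $\sum_n\bar y_n$ are finite.

\smallskip
\emph{Step 3: proof of \eqref{stab}.} By Lemma \ref{lem:disp}(iii), the number of integer times at which $X\in\Kc$ is almost surely finite. For $x\in\Kc$, we decompose according to the last of them and use Lemma \ref{lem:exc}:
\[
\Qb_x[e^A]\leq C\sum_{n\geq0}\bar y_n\ \sup_{x'\in\Kc}\Qb_{x'}\big[e^A;\,\tau=\infty\big]<\infty\,.
\]
For general $x$, we cut the path at $\tau$ and use Lemma \ref{lem:exc} once more.
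\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
By Theorems \ref{thm:threshold} and \ref{thm:high}, $\kappa_{p+1}\in(0,\infty)$ and $\lambda_{p+1}(\kappa_{p+1})=\lambda_1(\kappa_{p+1})$. By Lemma \ref{lem:down}, \eqref{stab} holds at $\kappa_{p+1}$. By Lemma \ref{lem:open}, it holds at some $\kappa'<\kappa_{p+1}$. Then $\lambda_p(\kappa')=\lambda_1(\kappa')$, so $\kappa_p\leq\kappa'$.
\end{proof}

Together, Theorems \ref{thm:threshold}, \ref{thm:low}, \ref{thm:high} and \ref{thm:strict} cover the whole regime in which the exponents are finite. The model is $p$-intermittent if and only if $\kappa<\kappa_p$, where
\[
\kappa_p=\infty\quad\text{for }d\in\{3,4\}\,,\qquad\qquad0<\kappa_2<\kappa_3<\cdots<\kappa_p<\infty\quad\text{for }d\geq5\,.
\]
The argument relies on the positivity of the expansion \eqref{eq:expansion}. It does not cover the exclusion and voter catalysts also discussed in \cite{GHM}.

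\end{document}
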